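# Rich near-embeddings with polynomial bounds of degree 27

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Kawarabayashi, Müller and Wollan proved, without explicit bounds, that a graph of large tree-width that excludes a t-vertex minor has a rich near-embedding. Even for plain near-embeddings, the best known bounds are O(t¹¹²) for the number of apices and the vortex depth, and O(t¹¹⁵) for the size of the initial wall. We give a new proof of the local structure theorem. It yields rich near-embeddings with O(t²⁶) apices and vortex adhesion O(t²²), from a wall of size O(t²⁷). The dependence on the richness parameters is linear.

## 1. The result

Graphs are finite and may have parallel edges. Genus means Euler genus. All implied constants are absolute.

A *rendition* of a graph in a surface writes it as an edge-disjoint union of an embedded ("drawn") graph G₀ and subgraphs called *cells*. Each cell has a closed disc, and the interiors of these discs avoid G₀ and each other. The vertices a cell shares with G₀ are its *nodes*. They are exactly the points of G₀ on the boundary of its disc. Distinct cells share only nodes. Some cells are designated *vortices*; the others are *small* and have at most three nodes.

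A *decomposition* of a vortex with nodes w₁,…,wₙ, in cyclic order, is a path-decomposition (X₁,…,Xₙ) with wᵢ∈Xᵢ. Its *adhesion* is max|Xᵢ∩Xᵢ₊₁|. An *(α₀,α₁,α₂)-near embedding* of G is a rendition of G−A in a closed surface, where |A|≤α₀, with at most α₁ pairwise disjoint vortices, each of adhesion at most α₂.

A small cell is *proper* if each of its nodes is joined to its other nodes by internally disjoint paths in the cell with no node as an inner vertex. The *torso* is obtained from G₀ by drawing a clique on the nodes of each small cell inside its disc. Omitting added edges that duplicate other edges gives the graph G₀′.

Following [4], a near-embedding is *(β,r)-rich* if the following hold.

1. G₀′ contains an r-wall H drawn flat in a disc.
2. Unless the surface is a sphere, G₀′ has face-width (representativity) at least β.
3. Each vortex is enclosed by concentric cycles C₁,…,C_β of G₀′, with C₁ outermost. They are *tight*: every point of Cⱼ is joined to a node of the vortex by a curve meeting G₀′ in at most β−j+2 points. The closed outer discs of different vortices and the disc of H are pairwise disjoint.
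4. Each vortex has a linked decomposition (in the sense of [4, §2]) of adhesion at most α₂. There is also a path in the vortex and the small cells that meets G₀ exactly in w₁,…,wₙ, in this order, and avoids the linkage of that decomposition.
5. The nodes of each vortex are joined in G₀′ to branch vertices of H by β disjoint paths with no inner vertex in H.
6. These paths are *orthogonal* to C₁,…,C_β: each path meets each cycle in a subpath.
7. All small cells are proper.

**Theorem 1.** There is an absolute constant c with the following property. Let R be a non-planar graph on t vertices, and let 3≤β≤r. Let G have no R minor and contain a wall W of size at least

$$c\,(tr+t^3\beta+t^{27}).$$

Then G has a (β,r)-rich (α₀,α₁,α₂)-near embedding in a surface in which R does not embed, with

$$\alpha_0=c\,(t^2\beta+t^{26}),\qquad \alpha_1=c\,t^2,\qquad \alpha_2=c\,t^{22}.$$

Moreover, r+3 different rows of W contain a vertex of G₀ that lies in no vortex.

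The last statement says that the embedding is centred at W. In a separation of order less than r, the side containing most rows of W contains four of these vertices. So even after deleting A, that side lies in no cell.

By the grid theorem of Chuzhoy and Tan [3], tree-width O((tr+t³β+t²⁷)¹⁰) suffices to supply W. Thus Theorem 1 implies the main theorem of [4], with polynomial bounds.

### Previous results

The local structure theorem is due to Robertson and Seymour [13]. The table compares bounds for fixed β and r. Depth and adhesion agree up to a constant factor.

| | apices | depth | wall size | rich |
|---|---|---|---|---|
| Diestel, Kawarabayashi, Müller, Wollan [4] | not explicit | not explicit | not explicit | yes |
| Kawarabayashi, Thomas, Wollan [8] | 2^poly(t) | 2^poly(t) | 2^poly(t) | no |
| Gorsky, Seweryn, Wiederrecht [6]; see also [7, §4.2] | O(t¹¹²) | O(t¹¹²) | O(t¹¹⁵) | no |
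| **Theorem 1** | **O(t²⁶)** | **O(t²²)** | **O(t²⁷)** | **yes** |

Like [6], we obtain O(t²) vortices and a surface in which R does not embed. Unlike [6], we do not give an algorithm or explicit constants. Further processing of vortices, starting from the structure of [6], appears in [1].

We do not assume any version of the structure theorem. The plan of growing a surface along large transactions comes from [13, 8, 6]. The use of nests pushed outwards comes from [6]. Our clique constructions and path packing adapt arguments from proofs of the flat wall theorem [2].

The main new ingredient is Lemma 10. It lets us find crooked transactions inside the innermost cycles of a nest, so every step makes topological progress and costs only O(1) cycles. In addition, every round that deletes vertices creates a permanent jump, and there can be only O(t²) such jumps.

## 2. Tools

A *society* (J,Ω) is a graph with a cyclically ordered set of vertices. A *cross* is a pair of disjoint Ω-paths with alternating ends. A *transaction* is a set of disjoint Ω-paths between two disjoint intervals of Ω. The *depth* is the largest order of a transaction. A transaction is *crooked* if no path has its two ends consecutive among all the ends.

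A rendition of a society is a rendition in a disc with exactly Ω on the boundary, in order. The society is *rural* if it has such a rendition without vortices.

Two disjoint paths cannot both pass through a small cell. So disjoint paths that avoid the vortices can be traced by disjoint arcs. In particular, rural societies have no cross. Taking an innermost path also gives:

(∗) If a path of a transaction cuts off a vortex-free part of a rendition in a disc, the transaction is not crooked.

The *length* of a curve that meets a drawn graph only in vertices is the number of vertices it meets. We use the following known results.

- **(T1)** A society with no cross is rural [12].
- **(T2)** For p≥4, a society with no crooked transaction of order p has a rendition with at most one vortex, of depth at most 6p ([12]; [8, Lemma 3.6]).
- **(T3)** A vortex of depth d has a decomposition of adhesion O(d) [12].
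- **(T4)** If G has no K_t minor, every wall of size Θ(t(t+q)) has a q-subwall that is flat in G−A, for some A with |A|≤t−5 [2]. That is, G−A has a separation whose separator lies on the outer cycle of the subwall and contains its pegs, and whose side containing the subwall is a rural society on that separator.
- **(T5)** Let a graph be drawn in a disc, with disjoint, non-crossing sets of terminals on the boundary. Suppose that every arc between boundary points has length at least the number of sets meeting both closed boundary arcs between those points. Then the sets lie in disjoint trees, one for each set [10].
- **(T6)** Given two graphs embedded in a surface of genus g, one can be moved by a homeomorphism so that each pair of edges crosses O(g) times [9, 5].
- **(T7)** The following are Lemmas 3, 11, 13 and 15 of [4].
  - (a) Each small cell can be refined inside its disc so that the resulting small cells are proper.
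  - (b) Face-width at least 2n+2 gives n concentric cycles around any face.
  - (c) Any n cycles enclosing a vortex can be replaced by n tight ones within the same outer disc.
  - (d) Suppose that the small cells are proper, and that there are b vortices of adhesion at most d, each tightly enclosed by d+1 cycles, with disjoint outer discs. Then deleting O(bd) vertices and enlarging the vortices within these discs achieves condition 4 with adhesion d+1. The remaining small cells stay proper.

We also use the planar dual of Menger's theorem: if every curve across an annulus has length at least h, then h disjoint cycles go around it.

**Reducts.** A graph Ĝ is a *reduct* of G if:

- V(Ĝ)⊆V(G) and Ĝ⊇G[V(Ĝ)];
- the neighbourhood of each *hidden component*, that is, each component of G−V(Ĝ), is a clique of Ĝ on at most three vertices;
- Ĝ is a minor of G, with each vertex in its own branch set.

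This relation is transitive and is preserved by deleting vertices of Ĝ. A path with ends in Ĝ *projects* to a path of Ĝ on a subset of its vertices.

Replacing a proper cell by the clique on its nodes gives a reduct. For three nodes u,v,w, take internally disjoint paths from v to u and to w. A u–w path avoiding v then completes a rooted triangle minor.

Throughout, G has no R minor, and hence no K_t minor. Put **k=2t²**. A surface in which R does not embed has genus less than t².

## 3. Face-width forces R

The idea of cutting along a shortest cut graph goes back to [11].

**Lemma 2.** There is σ=O(t⁸) such that, if R embeds in a surface Σ of genus g with 1≤g≤k, then every graph S cellularly embedded in Σ with face-width at least σ has an R minor.

*Proof.* Extend R to a connected, cellularly embedded graph R′ with O(t²) edges. Let D=O(t⁶) be the crossing bound obtained below. Put L=12D and take σ≥100t²L.

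The radial graph of S has a node for each vertex and each face, and an edge for each corner. Its non-contractible cycles have at least 2σ edges. Let K be a subgraph of it whose complement is an open disc, with as few edges as possible. Then K has minimum degree at least 2 and no contractible cycle. It is a subdivision of a graph with at most 3g edges; call the subdivided edges *branches*. Cutting along K gives a closed disc Δ, in which S becomes a graph S°.

*Chords.* Let γ be a path of the cut-open radial graph that joins two boundary nodes through the interior of Δ and has ℓ≤L edges. The ends of γ divide the branches into at most 3g+2 pieces. If a piece has the two different faces of K∪γ on its two sides, then it has at most ℓ edges, because it could be exchanged for γ.

These pieces and γ form an even subgraph with fewer than 2σ edges. So γ lies on a cycle of this subgraph that bounds a disc. Since K has no leaves and no contractible cycle, it avoids the interior of that disc. Hence:

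(1) One of the two arcs of ∂Δ between the ends of γ consists of pieces with at most ℓ edges each.

*Terminals.* The branches with fewer than 4L edges form a forest, since σ is large. Contract it, apply (T6), and uncontract. Now R′ crosses K only in the other branches, and does so O(g·g·t²) times.

We can arrange that every edge of R′ crosses K at least twice. To do so, take a tree in Δ, attached to one of these branches, that crosses each segment of R′ once, and push a finger of the branch along it. The number of crossings is still at most some D=O(t⁶).

For each crossing, reserve three consecutive vertices of S on its branch, and let R′ cross at the middle one. Call the reserved vertices, and their copies in S°, *terminals*. On each branch choose them consecutively, so that they and their incident edges of K form a subpath, the *zone*, at distance more than L from both ends of the branch.

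Let the boundary of a thin neighbourhood of R′ cross K at the remaining terminals. Inside Δ, the graph R′ and this boundary form disjoint stars and arcs. They partition the terminals into non-crossing sets.

*Routing.* For boundary nodes x,y, let δ(x,y) be the smaller number of zone edges on the two arcs of ∂Δ between them. This is a pseudometric. If the arc in (1) contains a zone edge, then the piece containing that edge reaches no end of a branch, so it is the whole arc. Thus the ends of γ satisfy δ≤ℓ. By the triangle inequality, the same holds for every radial walk in Δ with ℓ≤L edges.

Consider an arc across Δ of length j<6D, with e∈{0,1,2} of its ends at vertices. It gives a radial walk with 2j−e edges. A closed boundary arc between its ends that contains j′ terminals has at least 2j′−e zone edges. So one of the two boundary arcs has at most j terminals. There are at most 6D terminals in total, so the condition of (T5) holds. We obtain disjoint trees in S°.

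The tree of a piece of R′ meets ∂Δ only in its own terminals, because the trees of the adjacent boundary arcs separate it from all other boundary vertices. After regluing, the trees of R′ therefore meet only at the prescribed crossings. Each edge is crossed at least twice, so they form a model of R′. ∎

Fix σ=O(t⁸) as in Lemma 2, with a sufficiently large constant.

## 4. Annuli and collars

Let a graph be drawn in an annulus with disjoint concentric cycles D₁,…,D_h, where D₁ is the inner boundary and D_h the outer. A *radial* is a D₁–D_h path that meets these two cycles only in its ends.

To *push* the cycles, replace Dⱼ, for j=h−1,…,2 in turn, by the outermost cycle around D₁ that is inside and disjoint from Dⱼ₊₁. For 1<j<h we then have:

- **(P1)** A path leaving Dⱼ outwards cannot return to Dⱼ before meeting Dⱼ₊₁.
- **(P2)** Every vertex and edge of Dⱼ lies on a face outside Dⱼ that is incident with a vertex of Dⱼ₊₁.

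**Lemma 3.** If the cycles are pushed, any set of disjoint radials can be rerouted, with the same ends, to be orthogonal to them.

*Proof.* Minimise the number of edges of the radials that are not on the cycles. A *valley* at level j is a subpath with its ends on Dⱼ that otherwise lies strictly inside Dⱼ. Together with an arc α of Dⱼ, it bounds a disc in the annulus. There is no valley at level h.

Suppose there is a valley, and choose one with j maximal and then its disc minimal. Another radial meets α, since otherwise we could reroute along α. By minimality, that radial does not enter the disc. It therefore leaves α outwards in both directions. By (P1), it has a valley at level j+1, a contradiction.

So there are no valleys. By (P1), each radial meets each cycle in a subpath. ∎

A graph J has a *collar* K if J=K∪J′, where K is drawn in an annulus bounded by disjoint cycles C and C⁻, and K∩J′=C⁻. We also require four disjoint *rungs*. A rung is a path in K from C⁻ to C whose intersection with C is a terminal subpath. The collar is *trimmed* if C is induced and K−V(C) is connected.

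**Lemma 4.** Suppose that J has a trimmed collar, and a rendition in which no small cell contains C or C⁻. Then the small cells can be refined so that each edge of C is drawn or lies in a vortex.

*Proof.* Let a small cell Q contain an edge of C. Two of its nodes, u and v, lie on C. So at most one node lies on C⁻, and Q meets C⁻ in at most that node. We can therefore split off Q∩J′ as a cell with at most one node. It remains to draw Q∩K in a disc with its set N of nodes on the boundary.

Some rung avoids N. The component L of K−N containing it is disjoint from Q and contains C⁻−N. If N⊆V(C), then L contains K−V(C), so Q∩K consists of subpaths of C.

Otherwise N={u,v,w} with w∉C. Both u and v have neighbours in L, along C. So does w, since K−V(C) is connected. Hence u,v,w lie on the face of the plane graph Q∩K that contains L. ∎

**Lemma 5.** Suppose that J has a collar, and that four disjoint rungs end in x₁,…,x₄∈C. If (J,V(C)) has a cross, then so does (J,{x₁,…,x₄}).

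*Proof.* A C-path in a bridge of C not containing C⁻ cuts a disc off the annulus, so it is not part of a cross. Delete all such bridges. The collar is now trimmed.

If the conclusion fails, take a vortex-free rendition of (J,{x₁,…,x₄}) by (T1). The four rungs show that no small cell contains C or C⁻. By Lemma 4, we may assume that C is drawn. The connected graph J−V(C) lies on one side of C, so (J,V(C)) has no cross. ∎

## 5. Frames

A *frame of order h≥σ* is a graph S drawn in a closed surface, together with at least two *sites*, one of which is the *root*. A site is a sequence of disjoint cycles D₁,…,D_h bounding nested discs, where the disc of D₁ is a face. The closed discs of the cycles D_h of different sites are disjoint. We require:

**(F)** For every U⊆V(S) with |U|<σ, some component S_U of S−U is cellularly embedded and meets D₁ at every site.

Since there are at least two sites, S_U meets every cycle of every site. It therefore contains all such cycles that avoid U, and each site has at least one. In particular, each site has σ disjoint radials. Unless the surface is a sphere, the component S_∅ has face-width at least σ. Pushing the cycles of a site preserves (F).

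To *peel* a site to Dⱼ is to remove everything strictly inside Dⱼ. This preserves (F) as long as σ cycles remain. Indeed, one remaining cycle lies in S_U. Removing its interior leaves S_U connected and cellular, and a path of S_U joins that cycle to Dⱼ. We equalise the orders of the sites by forgetting outer cycles.

Let F be a graph meeting S only in the cycle D₁ of one site. Call F *crossed* if the society on V(D_h), formed by F and the part of S within D_h, has a cross.

When the cycles are pushed, it is equivalent to use any Dⱼ with j≥2 in this definition. A rural society on Dⱼ gives rural societies on all later cycles. Conversely, a cross on D₂ extends to D_h by Lemmas 3 and 5.

### Adding a band

Let T and B be disjoint paths in the cycles D₁ of one or two non-root sites, and fix a set of disjoint radials of these sites. Take disjoint T–B paths, internally disjoint from S, whose ends are starts of these radials and occur in the same order along T and B.

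Suppose that the paths are divided into consecutive *strips* of at least 2h paths each. Suppose also that at least σ of the radials start on T before the first strip, between any two consecutive strips, and after the last strip.

Remove the open discs of the one or two cycles D₁. Attach a rectangular band in which the paths are drawn in parallel, with the first and last paths as its free sides. Cap the boundary circles with discs. There are three cases:

- one site and an untwisted band: two caps, and the surface is unchanged (a *split*);
- one site and a twisted band: one cap, and the genus grows by 1;
- two sites: one cap, and the genus grows by 2.

**Lemma 6.** The result is a frame of order h. The old site or sites are replaced by one site for each cap and one for each face between consecutive strips.

*Proof.* Extend the paths along their radials. Cut the region bounded by the old outer cycle or cycles along the middle of every strip. This gives one disc for each designated face, with h extended paths on either side of that face.

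A curve from the face to the boundary of its disc meets either h old cycles or h extended paths. So the disc contains h disjoint cycles around the face. We may take the boundary of the face as the innermost one.

Now let |U|<σ. Some extended path avoids U, and both of its radials meet the old graph S_U. The operation turns the affected face or faces of S_U into an open disc, Möbius band or annulus, respectively. A subpath of the extended path cuts this region into discs. Hence the new component containing S_U is cellular.

Finally, σ radials start on the boundary of each designated face. One of them avoids U, and it meets S_U. ∎

### Clique minors

We build K_t from t disjoint paths running side by side, called *strands*, in one of two ways.

- **Jumps.** There are t(t−1)/2 disjoint further paths, and at each of their ends we can make contact with a strand of our choice.
- **Exchanges.** We can, t(t−1)/2 times, join two neighbouring strands of our choice and then exchange them. Reversing the order of the strands then joins every pair.

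**Lemma 7.** Let S be a frame of order at least 2σ in a surface of genus at most k. A graph containing S has a K_t minor if it contains either

(a) k disjoint paths that join the cycles D₁ of 2k distinct non-root sites in pairs and otherwise avoid S; or

(b) disjoint crossed graphs at k distinct non-root sites.

*Proof.* Push the cycles of these sites and of the root. Put w=80t. Choose w disjoint orthogonal radials at each of these sites, and 2kw at the root. Call their first vertices on D_{t+3} *ports*.

In the frame peeled to these cycles D_{t+3}, all non-root ports can be linked disjointly to root ports. Indeed, a set U smaller than the number of non-root ports has |U|<σ. It misses a chosen non-root radial and a chosen root radial, and both meet S_U.

Shrink the discs of the cycles D_{t+3} to points. The linkage becomes an embedded multigraph on at most 2k+1 vertices. By Euler's formula, its edges fall into at most 3(2k+1+k)≤10k classes in which consecutive edges bound empty digons.

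Fewer than k/4 non-root sites are incident with more than 40 classes. Every other site has a class of at least 2t edges. So for at least t(t−1)/2 of the objects in (a) or (b), each of their sites has a *bundle* Q₁,…,Q_{2t}. This is a set of paths, including the radials at both ends, that are consecutive at the site and at the root.

Run t strands around the root on D₃,…,D_{t+2}, numbered from the outside. At each bundle, strand j leaves along Qⱼ and returns along Q_{2t+1−j}. To single out position a at the site, use its cycles D₃,…,D_{t+2} as follows.

- A strand j<a passes behind the face, on the j-th cycle from the outside.
- A strand j>a turns in front of the face, on the (t+1−j)-th cycle from the outside.

In case (a), strand a descends to D₁ and makes contact with the jump. In case (b), strands a and a+1 both descend to D₂ and are exchanged by Lemma 5. Just before this, an unused part of Q_a at the root joins them. ∎

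**Lemma 8.** Let Γ₁,Γ₂,… be disjoint connected subcubic subgraphs of a graph X. Suppose that each index has at most two *neighbours*, under a symmetric relation, and let I₀ be a set of indices. A *leap* is a path between two distinct non-neighbouring Γᵢ with no inner vertex in any Γⱼ. Then one of the following holds.

(a) There are k disjoint paths with ends in 2k distinct, pairwise non-neighbouring Γᵢ with i∉I₀. The paths otherwise avoid these graphs and their neighbours.

(b) There are I⊇I₀ and Z⊆V(X), with |I|+|Z|=O(k+|I₀|), such that for each i∉I the set Z avoids Γᵢ and meets every leap from Γᵢ.

*Proof.* Take a maximal family of leaps with the properties in (a). We may assume that it has fewer than k members. Let I₁ consist of I₀, the end indices of the family, and their neighbours. Let U be the union of the family and the Γᵢ with i∈I₁. Every leap meets U, and V(U) is covered by O(k+|I₀|) disjoint subcubic trees in U.

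Contract each Γᵢ with i∉I₁ to a vertex, and apply Menger's theorem between these vertices and U. A separator of size O(k+|I₀|) gives (b): put its contracted vertices, together with I₁, into I, and its other vertices into Z.

Otherwise we obtain c(k+|I₀|) disjoint paths, for as large a constant c as we wish. Discard those starting at a neighbour of I₁. Keep a third of the rest, with pairwise non-neighbouring starts.

A subcubic tree with q marked vertices contains at least (q−1)/3 disjoint paths between marked vertices. To see this, root it at a leaf and repeatedly remove a minimal rooted subtree with at least two marks. Pairing our paths through the trees in this way gives (a). ∎

## 6. Crooked transactions near the innermost cycles

Let S be a frame of order h, and call some of its sites *holes*. Let X be a graph whose intersection with S is the union of the cycles D₁ of the holes. Push the cycles of each hole.

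For hole i, put Cᵢ⁻=D₁ and Oᵢ=D_{h−1}. Obtain a cycle Cᵢ from D₂ as follows. While the current cycle has an inner bridge that does not contain D₁ and has at least two attachments, reroute the cycle inwards through that bridge. Regard such bridges with at most one attachment as drawn outside the cycle.

The part Kᵢ of S between Cᵢ⁻ and Cᵢ is now a trimmed collar. Every vertex of Cᵢ with a neighbour in Kᵢ−V(Cᵢ) still lies on D₂. Let Λᵢ be the part of S between Cᵢ and Oᵢ, and put

$$X^*=X\cup\bigcup_iK_i,\qquad \bar X=X^*\cup\bigcup_i\Lambda_i .$$

Choose a maximum set of disjoint Cᵢ–Oᵢ paths in Λᵢ. By Lemma 3, we take them orthogonal to the intermediate cycles. Call them the *radials* of hole i. Their ends on Cᵢ form the set Mᵢ of *marks*.

Given Y⊆V(X\*), call a component of Kᵢ−V(Cᵢ)−Y *live* if it meets Cᵢ⁻, and *dead* otherwise. A vertex of Cᵢ is *live* if it has a neighbour in a live component. Let Eᵢ consist of Λᵢ, the dead components, and their edges to Cᵢ.

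**Lemma 9.** There is Ŷ⊇Y with |Ŷ|=O(h|Y|) and the following property. Let P be a path in X̄−Ŷ that meets some cycle Cⱼ⁻, and let P′ be a maximal subpath of P in Eᵢ. Then all vertices of P′ on Cᵢ lie in one component of Cᵢ−Y. If P′ meets Oᵢ, that component contains a mark.

*Proof.* Since P is not contained in Eᵢ, the subpath P′ contains a live vertex. If Y avoids Cᵢ, there is nothing to prove for this hole.

Otherwise let Y′ consist of the nearest live vertices on both sides of each y∈Y∩V(Cᵢ), taking y itself if it is live. By (P2), each vertex of Y′ is joined to Oᵢ by a curve of length at most h in the annulus of Λᵢ. Put the vertices of these curves into Ŷ.

Call the components of Cᵢ−Y′ *arcs*. An arc containing a live vertex avoids Y. We claim that no path of Eᵢ avoiding the curves joins two different arcs.

A Cᵢ-path in Eᵢ cuts a disc off one of the two annuli, along a subpath α of Cᵢ. If the path lies in Λᵢ, it meets every curve that starts in α. If it runs through a dead component, no inner vertex of α is live, because a live component attached there could not reach Cᵢ⁻. This proves the claim and the first assertion.

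Now consider an arc with no mark. At most 2h radials meet the curves at its two ends. Every path in Λᵢ from the arc to Oᵢ that avoids these curves is disjoint from all other radials. Since the set of radials is maximum, at most 2h such paths are disjoint. Add to Ŷ a set of at most 2h vertices meeting all of them. ∎

Replacing each such subpath P′ by a path in Cᵢ−Y gives two consequences.

(2) If Y separates Mᵢ from Mⱼ in X\*, then Ŷ separates Oᵢ from Oⱼ in X̄.

(3) If Y separates Mᵢ from Cᵢ⁻ in X\*, then Ŷ separates Oᵢ from Cᵢ⁻ in X̄.

**Lemma 10.** Let p≥4. If (X\*,M₁) has no crooked transaction of order p, then every crooked transaction 𝒫 in (X̄,V(O₁)) has order O(hp).

*Proof.* By (∗), every path of 𝒫 meets C₁⁻. By (3), we may therefore assume that X\* has four disjoint paths from C₁⁻ to M₁. We may also assume that X\* is connected. By (T2), take a rendition of (X\*,M₁) in a disc Δ with a vortex V of depth at most 6p.

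**Step 1: drawing the cycles.** No small cell contains C₁ or C₁⁻. For i≠1, if a small cell contains Cᵢ⁻, move all of Kᵢ∪Λᵢ into it. If a small cell contains Cᵢ, add Λᵢ to it. Apply Lemma 4 to the remaining collars.

If a remaining cycle Cᵢ with i≠1 avoids V, then it is drawn. The connected graph Kᵢ−V(Cᵢ) lies on one side of it, so we can draw Λᵢ along the other side.

Call a hole *active* if its annulus Λᵢ has not been added. Hole 1 is active. We now have a rendition of the graph X⁺ consisting of X\* and the added annuli.

The marks divide C₁ into closed *segments*. A segment is *bad* if it meets V, and *good* otherwise.

A good segment cuts Δ into two parts, one of which contains all the other marks. The graph K₁−V(C₁) lies in that part, since otherwise the two ends of the segment would separate C₁⁻ from M₁. The other part is therefore empty. So we may assume that the good segments lie on ∂Δ. Call the marks and the vertices of good segments *boundary vertices*.

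Glue Λ₁ around Δ, using a new copy of each bad segment along ∂Δ. Let U be the union of V, the bad segments, and the cycles Cᵢ of the other active holes. The disc of V, the drawn parts of U, and the copies form a connected set Ū.

Paths of X̄ that avoid U can be traced in this picture outside Ū. So by (∗), every path of 𝒫 meets U.

**Step 2: entries.** Follow a path of 𝒫 from one of its ends to its first vertex in U. The *entry* of that end is the last vertex of this initial segment that lies on ∂Δ. It is a boundary vertex, or a vertex of a bad segment reached from Λ₁.

The entries occur on ∂Δ in the same cyclic order as the ends on O₁. Indeed, push Ū slightly into the interior of Δ and prolong the initial segments to it. Both orders then equal the order in which these disjoint arcs arrive at Ū.

Call the two intervals of the transaction left and right. Let x₁,x₂ be the entries of the first and last left ends. They bound an interval I of ∂Δ that contains all left entries. The right entries of the other paths lie outside I.

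For j=1,2 we define a path Qⱼ ending at a vertex zⱼ∈U. If xⱼ∉U, let Qⱼ be the rest of its initial segment from xⱼ onwards. If xⱼ lies on a bad segment, let zⱼ be an end of that segment, and let Qⱼ consist of zⱼ alone. In both cases Qⱼ meets the active cycles Cᵢ only within {xⱼ,zⱼ}.

If zⱼ∈V, put vⱼ=zⱼ. Otherwise zⱼ lies on a drawn subpath Lⱼ of an active cycle whose ends, and no other vertices, are nodes of V. The two ends may coincide. Follow Lⱼ from zⱼ to an end vⱼ, staying within a bad segment if the cycle is C₁.

**Step 3: a short cut.** Any two nodes of V divide its other nodes into two intervals. After deleting the two nodes, at most 6p further vertices separate these intervals in V. Let Y₀ contain such separators, including the two nodes, for the pair v₁,v₂ and for the ends of each Lⱼ. Add x₁,x₂,z₁,z₂. Then |Y₀|=O(p). Define live and dead components with respect to Y₀.

Close Lⱼ to a simple closed curve through the disc of V. No path of X⁺−V(Lⱼ)−Y₀ joins its two sides. So all edges from any one live component to the interior of Lⱼ arrive on the same side.

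The collar containing Lⱼ has O(p) live components, since each contains a component of Cᵢ⁻−Y₀. List their edges to Cᵢ in the order of the original drawing of the collar. The components are disjoint and connected, so the resulting sequence of components has no subsequence abab. It therefore changes value only O(p) times.

Obtain Y from Y₀ by adding, for both j, the ends on Cᵢ of the two edges at each change. Then |Y|=O(p), and the live components are unchanged.

Let X° be X⁺ minus Y and minus the dead components of the active holes. Along each component of Lⱼ−Y, all other incident edges of X° lie on one side. Hence a curve can run beside Lⱼ from zⱼ to vⱼ without meeting X°, changing sides only at vertices of Y.

Join these two curves by a chord of the disc of V, and extend them along Q₁ and Q₂. This gives a curve across Δ, which shows:

(4) The graph X°−V(Q₁∪Q₂) has no walk from a boundary vertex in I to a boundary vertex outside I.

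**Step 4: counting.** Suppose that a path P∈𝒫, other than the two extreme ones, avoids the set Ŷ of Lemma 9. Then P avoids Q₁ and Q₂. Take its subpath between its two entries, and replace the parts in the active graphs Eᵢ by paths in Cᵢ−Y. This gives a walk in X°−V(Q₁∪Q₂).

If an entry is not a boundary vertex, then P reaches it through Λ₁, either from O₁ or from a good segment. By Lemma 9, its component of C₁−Y contains a boundary vertex. That component contains neither x₁ nor x₂, so it lies entirely inside or entirely outside I.

Extending the walk to these boundary vertices contradicts (4). Hence |𝒫|≤|Ŷ|+2=O(hp). ∎

## 7. Growing the drawing

A *q-mesh* consists of q disjoint rows and q disjoint columns, drawn in a disc in the pattern of a grid, with each row meeting each column in a subpath. Its *rectangles* are the concentric cycles formed by the rows and columns numbered j and q+1−j.

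**Proposition 11.** Let W be a wall in G of size at least ct(q+t⁸), for a suitable constant c. Then there is a set A of O(t²⁶) vertices such that G−A has a rendition with these properties:

- R does not embed in its surface;
- it has O(t²) vortices, each of depth O(t²²), and its small cells are proper;
- G₀′ contains a q-mesh in a disc Δ₀ that avoids the vortex discs, and the vertex sets of its rows lie in distinct rows of W.

The proof takes the rest of this section.

### 7.1 States

A *state* consists of a set A, a reduct Ĝ of G−A, and a frame S⊆Ĝ in a surface in which R does not embed. Each site is a *hole* or is *frozen*. The root is frozen. The graph Ĝ is the union of:

- the frame S;
- a graph X whose intersection with S is the union of the cycles D₁ of the holes;
- for each frozen site, a graph drawn in the disc of its D₁ and disjoint from X, called its *content*.

When a hole is peeled, the removed part goes into X.

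A state also has a set of extra edges, called *links*, such that Ĝ together with the links is a minor of G. The ends of the links lie in the contents of distinct frozen non-root sites, and are joined there to D₁. By Lemma 7(a), there are fewer than k links. Later deletions and reductions never touch a frozen content, so they preserve the links.

We choose the following parameters in order, each with a sufficiently large constant:

$$b_0=O(k),\quad N=O(k),\quad h_0=2\sigma+O(t^4),\quad m=2tN,\quad p=4h_0m^2=O(t^{14}).$$

**The initial state.** Apply (T4) and (T7a), and replace the rural side by its torso. Take every fourth row and column of the flat wall, extended along its outer cycle to nearby pegs. They project to a mesh, which we may take to have order q+4h₀+10.

The outermost h₀ rectangles form a hole, whose face is the exterior. The next h₀ rectangles form the root. The rows show that (F) holds in the sphere. Let Δ₀ be the disc of the central q-mesh. It lies well inside the content of the root.

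### 7.2 A round

A hole is *essential* if its component of X contains the cycle D₁ of another hole, or is crossed.

Each round begins by freezing the inessential holes. For such a hole, push the cycles. The society inside D₂ is then rural. Replace it by the torso of a rendition with proper cells, and peel the site to D₂.

Let b be the number of holes that remain.

**Case 1: b≥b₀.** Apply Lemma 8 in X to the cycles D₁ of the holes, with no neighbours and I₀=∅. Outcome (a) contradicts Lemma 7(a), after peeling one cycle from the holes not used as ends. So we obtain I and Z.

For i∉I, the component Xᵢ of X−Z containing the cycle of hole i meets no other hole. By Lemma 7(b), fewer than k of these components are crossed. Each uncrossed one has a neighbour in Z, because its hole was essential. Since b₀ is large, two uncrossed components have a common neighbour z∈Z.

Peel one cycle from the other holes, delete Z, and freeze these two holes. In each of the two, follow a path from z towards D₂ until it first meets a branch set of the new reduct. Contracting these two paths creates a new link.

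**Case 2: b<b₀, and one of the following exists,** in the notation of Section 6:

- a crooked transaction of order p in some (X\*,Mᵢ); or
- p disjoint Mᵢ–Mⱼ paths in X\*, for some i≠j.

This case is treated in Section 7.3. If neither case applies, the process stops.

### 7.3 Case 2

Extend the p paths along their radials to their first vertices on D₄, and call the resulting set 𝒫. Peel every hole to D₄, and forget its outermost cycle. Call the cycles D₄ the *rims*.

The paths of 𝒫 run between two disjoint subpaths T and B of the rims, and have no inner vertex on a rim. Take every 4h₀-th path along T. By the Erdős–Szekeres theorem, m of these, P₁,…,P_m, occur in the same order on T and B, for a suitable direction of B.

Divide T∪B∪P₁∪…∪P_m into consecutive *groups* Γ₁,…,Γ_N. Each consists of 2t paths and an interval of each of T and B. Choose T, B and these intervals so that each group contains the intersections of its paths' radials with the rims.

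The extended paths Pⱼ are the columns of a rectangular mesh with 2t rows. Its rows are arcs of D₅,…,D_{t+4}, with t rows on the T side and t on the B side. Using t columns of one group, we can move t strands from any t consecutive rows to any others.

**Isolating groups.** Apply Lemma 8 in X to the groups and the remaining components of the rims. Consecutive groups are neighbours. Put the remaining rim components, Γ₁ and Γ_N into I₀.

In outcome (a), the group preceding each end group is unused. There we can move any chosen strand to the row next to T, and then join it to the jump along a radial. This gives a K_t minor.

So (b) holds, with |I|+|Z|=O(k). From now on, *bridges* are the bridges in X−Z of the union of the groups and rims. A bridge attached to Γⱼ, with j∉I, has all its attachments in Γⱼ₋₁∪Γⱼ∪Γⱼ₊₁.

**Flat indices.** Consider the multiples i of 12 for which:

- the indices i−4,…,i+4 exist and are not in I;
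- the two arcs of D₃ spanned by the paths of these groups avoid Z.

This excludes only O(k) indices. For such an i, let P_a be the last path of Γᵢ₋₄ and P_e the first path of Γᵢ₊₄. Let Jᵢ consist of:

- the paths P_{a−1},…,P_{e+1}, and the parts of T and B between them;
- the two arcs of D₃ from P_a to P_e;
- all bridges attached to Γᵢ₋₂,…,Γᵢ₊₂.

The graph Jᵢ has a collar. Its outer cycle C consists of P_{a−1}, P_{e+1}, and the parts of T and B. Its inner cycle consists of the two arcs of D₃ and the middle parts of P_a and P_e. The end parts of P_a and P_e, continued along the rim as far as their radials run, are four rungs.

Call i *flat* if (Jᵢ,V(C)) is rural. If i is not flat, Lemma 5 gives a cross between the ends of the four rungs. This cross exchanges the strands in the two rows next to T and B. The graphs Jᵢ are disjoint, and the groups between them let us move and join strands. So k non-flat indices would give a K_t minor. Since N is large, more than |Z| indices are flat.

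**Laying groups.** Let i be flat, and let L be {i} or {i−2,…,i+2}. Let N_L be the union of the groups indexed by L and the interiors of the bridges attached to them.

Keep only C, the paths Pⱼ and these bridges from Jᵢ, and take a vortex-free rendition with proper cells. The first and last paths of the groups in L bound a rectangle. Replace by cliques the cells that lie in this rectangle or contain an edge of either bounding path.

No path Pⱼ of another group passes through such a cell. Hence the removed vertices lie in N_L−(T∪B), and all their edges in Ĝ−Z were included. So the replacement gives a reduct of Ĝ−Z.

The rectangle is now fully drawn, and the rest of X−Z attaches to it only on its two projected bounding paths. We say that L has been *laid*. If N_L has no neighbour in Z in the graph X, we can lay L without deleting Z.

A path of 𝒫 that avoids Z and starts between two consecutive paths of a laid group lies in one of these bridges. So it projects into the rectangle. Every laid group thus gives a strip of at least 4h₀−1−|Z|≥2h₀ parallel paths. Also, at least σ radials start in the T-interval of every group. The hypotheses of Lemma 6 therefore hold in both cases below.

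**Case 2a: some flat i has no edge of X from N_{i} to Z.** Lay {i}, and apply Lemma 6 with this single strip. Add the drawn rectangle to S. The caps become holes.

**Case 2b: otherwise.** Some z∈Z has neighbours in N_{i} and N_{i′}, for two flat indices i and i′. Lay {i−2,…,i+2} and {i′−2,…,i′+2}. Apply Lemma 6 with the four strips given by the groups i±2 and i′±2, and add their drawn rectangles to S.

Freeze the site between the strips i−2 and i+2, with the drawing just obtained as its content. Do the same for i′. The other new sites are holes.

Any vertex of Z in the new frame lies on the innermost cycle of a hole. So we peel one cycle from each hole and delete Z. As in Case 1, paths from z through N_{i} and N_{i′} to T create a link between the two new frozen sites.

In both cases the new genus is at most k. By (F) and Lemma 2, R does not embed in the new surface. So we again have a state.

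### 7.4 The number of rounds

Suppose that Case 2a performs a split. Then 𝒫 came from a crooked transaction. We claim that both new holes are essential.

If one were not, its component of X would meet no other hole, and its society would be rural. Extend 𝒫 along the old radials and project it to the new reduct. A path of the strip would then cut off a vortex-free disc containing that hole. This contradicts (∗).

The other holes remain essential. A crossed component that meets no other hole is not affected. A path from one of these holes to another old hole projects to the new reduct, and it first returns to the frame, outside its own site, at another hole.

So each round creates a link, increases the genus, or increases the number of essential holes. The first two events occur O(t²) times in total. The number of holes never exceeds b₀+2. There are therefore O(t⁴) rounds.

Each round lowers the order of the frame by O(1) and deletes O(k) vertices. By the choice of h₀, the order stays above 2σ. At the end, |A|=O(t⁶).

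### 7.5 The final state

When the process stops, there are fewer than b₀ holes. By Menger's theorem and (2), a set Ŷ of size

$$O(b_0^2h_0p)=O(t^{26})$$

separates the cycles Oᵢ from each other in X̄. By Lemma 10, every crooked transaction in each (X̄,V(Oᵢ)) has order O(h₀p)=O(t²²).

It remains to restore the hidden components. Those in initial cells inside the root keep their cells. Elsewhere, discard parallel edges, retaining those of the Oᵢ. By (P1), no Oᵢ has a chord outside its disc. So a clique whose vertices lie in X̄ is a clique of X̄.

Consider a hidden component with a neighbour outside X̄. If it has at most two neighbours, make it a small cell at a drawn vertex or edge. Otherwise its neighbours form a drawn triangle.

By (F), this triangle bounds a disc that avoids a cellular component S_U, where U is the set of its vertices in S. That disc contains no face of a hole. It also avoids Δ₀, because some row of the initial mesh misses the triangle and joins Δ₀ to S_U. For each maximal disc of this kind, make one small cell from its interior and the hidden components attached within it.

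Such a disc overlaps the disc of Oᵢ only if one edge of the triangle is an inner chord of Oᵢ. In that case, reroute Oᵢ along the chord and remove the cut-off part from X̄. This preserves the separation and the bound on crooked transactions.

Every remaining hidden component attaches to a clique of X̄. Restore these components, remove the edges that are not in G, and delete Ŷ. Since paths project to X̄, the parts meeting different Oᵢ are disjoint, and each satisfies the same bound on crooked transactions.

By (T2), each part has a rendition in the disc of Oᵢ with at most one vortex, of depth O(t²²). Components meeting no Oᵢ become cells without nodes. Finally, apply (T7a) to the cells that are not yet proper. Nothing in Δ₀ has changed. This proves Proposition 11. ∎

## 8. Proof of Theorem 1

The operations in this section follow [4, §5]. We apply them so that each costs only an additive part of the mesh.

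By (T3), the vortices in Proposition 11 have adhesion at most some d=O(t²²). With suitably large constants, put

$$\lambda=O(\beta+t^2d),\qquad q=r+O(t^2\lambda).$$

The wall in Theorem 1 is large enough to apply Proposition 11 with this q. The *core* is the disc of a central submesh of order r+λ+3 or r+λ+4. We maintain a vortex-free disc Δ around the core, bounded by a rectangle. Initially Δ=Δ₀. Lengths of curves refer to the torso.

### 8.1 Merging and cutting

Deleting an adhesion set divides a vortex decomposition into two disjoint parts. These can be concatenated in either order without increasing the adhesion. This allows two operations.

**Merge.** Suppose that a curve of length less than λ joins two vortex discs and otherwise avoids the vortex discs. Delete its vertices and the adhesion sets at its ends. Join the two discs along the curve, and concatenate the decompositions.

**Cut.** Consider a simple closed curve of length less than λ that avoids the interior of the core and passes through at most one vortex disc, at most once. Call it *trivial* if it bounds a disc containing neither the core nor a whole vortex disc.

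If it is not trivial, delete its vertices and the adhesion sets where it enters and leaves a vortex. Cut along it and cap the boundary. If the surface falls apart, keep the part with the core, and make the graph in the other part a cell without nodes.

Each operation deletes O(λ) vertices and preserves the adhesion bound. Small cells remain proper, and can be placed along their surviving torso edges. The graph R does not embed in the new surface, because that surface minus its caps embeds in the old one.

Each operation decreases twice the genus plus the number of vortices. So there are O(t²) operations, and O(t²) vortices remain.

The curve used in an operation cannot lie inside Δ. For a cut, this is because a curve in Δ enclosing the core meets at least λ rows. So the curve meets fewer than λ rectangles, and we shrink Δ by λ rectangles. At the end, at least λ rectangles still surround the core.

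When no operation applies, every pair of parallel edges bounds a disc containing neither a vortex nor the core. A curve crossing just one of the two edges can be pushed out of that disc. Hence no operation applies when lengths are measured in G₀′ either. We work in G₀′ from now on.

### 8.2 Consequences

A closed curve of length less than λ meets at most one vortex disc. If it passes through that disc more than once, a chord in the disc splits it into two curves with fewer passages. If the original curve is non-contractible, so is one of the two. If it crosses a given arc an odd number of times, so does one of the two.

It follows that the face-width is at least λ, unless the surface is a sphere.

Next, each vortex V is joined to the core by λ disjoint paths. Otherwise, take a separator of size less than λ. Thicken the disc of V together with the part of G₀′ on its side, pinching at the separator. The boundary consists of simple closed curves of length less than λ. One of them crosses a fixed arc from V to the core an odd number of times, and so yields a cut.

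Put n=3β+d+5. Each vortex V has n tight enclosing cycles. This follows from (T7b) and (T7c); on the sphere, we start from the rectangles instead of using (T7b).

We claim that their outer disc contains neither another vortex nor the core. Tightness gives a curve from each vertex of the outer cycle to the disc of V, meeting each cycle once. Merge these curves where they meet, so that they form a tree rooted in the disc of V. This tree divides the outer disc into slices, each bounded by one edge and a curve of length at most 2n+2.

Other vortices and the core are too far from V to meet the tree or the outer cycle. If one of them lay in a slice, the boundary of that slice, pushed off its edge, would yield a cut. This proves the claim.

The outer cycles of different vortices are disjoint, because no merge applies. So their closed discs are disjoint. They also avoid the β rectangles nearest to the core.

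### 8.3 Richness

Apply (T7d) within the innermost d+1 cycles of each vortex. This deletes O(t²d)<λ−β vertices and gives conditions 4 and 7.

More than 3β cycles around each vortex remain unchanged. A non-contractible curve that meets a changed disc crosses all of them. So condition 2 holds.

Take a central r×r submesh and delete alternate vertical segments. This gives a flat r-wall H in the core, as condition 1 requires.

Fix a vortex. Consider the parts, inside its outer disc, of the λ paths found in Section 8.2. At least β of them avoid the newly deleted vertices. They give β disjoint paths from the new nodes to the outer cycle.

Push β+1 enclosing cycles inwards as far as possible, treating the boundary of the vortex disc as a temporary cycle. By (P2), with inside and outside interchanged, these cycles are tight. The innermost β of them give condition 3. By Lemma 3, make the β paths orthogonal to all β+1 cycles. Let P be the set of their first vertices on the outermost pushed cycle C.

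We claim that P can be linked to branch vertices of H by β disjoint paths that avoid the open disc of C and have no inner vertex in H. A set of fewer than β vertices misses each of the following:

- one of the β paths from P to the outer cycle;
- one of the β outermost unchanged cycles around each vortex;
- one of the original λ paths to the core;
- one of the β rectangles nearest to the core;
- one of the mesh rows leading to the left end of a row of H.

Together these contain a path from P to a branch vertex of H. We use the original path only between the chosen cycle and the chosen rectangle, and we detour along the chosen cycles of any other vortices it meets. Menger's theorem proves the claim.

Adding the initial orthogonal segments gives conditions 5 and 6.

The total number of apices is O(t²⁶+t²λ)=O(t²β+t²⁶). There are O(t²) vortices, each of adhesion at most d+1=O(t²²). The wall used has size O(t(q+t⁸))=O(tr+t³β+t²⁷). Finally, the core contains vertices of r+3 different rows of W and meets no vortex. This proves Theorem 1. ∎
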